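\documentclass{article}
\usepackage[top=2.54cm, bottom=2.54cm, left=3.17cm, right=3.17cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}

\title{Discrete boxes in $2d-1$ colors:\\ A short proof and the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2025, Gangopadhyay, Polyanskii, and Rao proved a colorful Helly-type theorem for a finite set $P\subset\R^d$, $d\ge 2$, and $2d-1$ finite families of axis-parallel boxes. If any choice of one box from each family has $n$ common points in $P$, then some set of at most $2n+\lfloor (n-1)/(d\cdot 2^{d-1})\rfloor$ points of $P$ meets every box of one of the families in at least $n$ points. They asked whether $2n$ points are always enough.

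We give a short, elementary proof of their theorem, which also shows that $2n$ points are enough. This bound is sharp.
\end{abstract}

{\bf Keywords:} colorful Helly theorem, Halman theorem, axis-parallel boxes

\section{Introduction}

By Helly's theorem~\cite{Hel} from 1923, finitely many convex sets in $\R^d$ have a common point as soon as every $d+1$ or fewer of them do. Its colorful version, due to Lov\'asz (see~\cite{Bar}), concerns \textit{transversals} of families $\F_1,\dots,\F_k$, that is, collections $\{F_1,\dots,F_k\}$ with $F_j\in\F_j$ for each $j$. If every transversal of $d+1$ finite families of convex sets in $\R^d$ has a common point, then so does one of the families.

In 2008, Halman~\cite{Hal} found a Helly-type theorem in which the common point has to come from a prescribed set. It deals with \textit{boxes}, by which we mean products of $d$ closed segments. We write $\F|_P=\{F\cap P:F\in\F\}$ for the \textit{trace} of a family $\F$ on a set $P$, and we call $\F$ \textit{$n$-intersecting} if its members have at least $n$ common points.

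\begin{theorem}[Halman theorem; Theorem 2.10 in \cite{Hal}]
Let $P\subset\R^d$ be finite. Finitely many boxes in $\R^d$ share a point of $P$ provided that every $2d$ or fewer of them do.
\end{theorem}

Edwards and Sober\'on~\cite{ES} extended this result to several colors and several points. Frankl and Jung~\cite{FJ} later derived the extension from a greedy choice of extremal boxes.

\begin{theorem}[$2d$ colors; Theorem 1.2 in \cite{ES}]
Let $P\subset\R^d$ be finite and let $n\ge1$. If all transversals of $2d$ finite families of boxes in $\R^d$ have $n$-intersecting traces on $P$, then one of these families has an $n$-intersecting trace on $P$.
\end{theorem}

With one color fewer this conclusion fails, but Gangopadhyay, Polyanskii, and Rao~\cite{GPR} showed that few points still serve a whole family. Following them, we write $\tau_n'(\F)$ for the \textit{$n$-multitransversal number} of $\F$, the least size of a set that has at least $n$ points in every member of $\F$.

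\begin{theorem}[$2d-1$ colors; Theorem 4 in \cite{GPR}]\label{thm:GPR}
Let $n\ge 1$ and $d\ge 2$, and let $P\subset\R^d$ be finite. If all transversals of finite families $\B_1,\dots,\B_{2d-1}$ of boxes in $\R^d$ have $n$-intersecting traces on $P$, then for some $j\in[2d-1]$,
\[
\tau_n'(\B_j|_P)\le 2n+\Big\lfloor\frac{n-1}{d\cdot 2^{d-1}}\Big\rfloor.
\]
\end{theorem}

For all $n$ and $d$, they also constructed an example in which every family needs $2n$ points \cite[Claim~10]{GPR}, and they asked whether the second summand can be dropped \cite[Problem~17]{GPR}. We give a short proof of Theorem~\ref{thm:GPR} that answers this question as well.

\begin{theorem}[sharp bound for $2d-1$ colors]\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:GPR}, there is $j\in[2d-1]$ with
\[
\tau_n'(\B_j|_P)\le 2n.
\]
\end{theorem}

Let us compare the two proofs. The one in~\cite{GPR}, which is the only earlier proof we know of, uses extremal boxes to reduce the problem to segments on a line. There $2n$ points suffice, apart from the points in the gap between two disjoint segments. These points are added to the multitransversal, and most of the work goes into bounding their number. This is done by analyzing the reductions given by all signed orderings of $d-1$ axes, proving a counting lemma for cyclic shifts of these orderings, and averaging over $d(d-1)2^{d-1}$ of them.

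We discard the points in the gap instead. Choosing extremal boxes once from the left and once from the right gives two disjoint sets of points, so that each box of the relevant family contains $2n$ usable points and can afford to lose $n$ of them. Since the resulting bound does not depend on $d$, the idea is needed only for three families and two axes. The orderings, the counting lemma, the averaging, and the general position assumption all disappear.

The preliminary steps are not new. Lemma~\ref{lem:eliminate} is the greedy choice of~\cite{FJ} and~\cite[Lemma~8]{GPR}, and Lemma~\ref{lem:line} is the gap-free case of the one-dimensional argument in~\cite[Lemma~7]{GPR}. Inequality~\eqref{eq:gap}, and the idea of charging points in a gap to the intersection of another family, also come from~\cite{GPR}. We prove everything that we use.

\smallskip

Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. After two preliminary lemmas in Section~\ref{sec:notation}, we reduce the theorem to three families in Section~\ref{sec:reduction} and settle that case in Section~\ref{sec:three}. Section~\ref{sec:discussion} raises a question about fewer colors.

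\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Notation and Lemmas~\ref{lem:eliminate} and~\ref{lem:line}}\label{sec:notation}

All point sets below are finite, and all families are finite non-empty families of boxes in $\R^d$. (If some $\B_j$ is empty, the theorem is trivial.) We call $\B_1,\dots,\B_k$ \textit{$n$-colorful on $P$} if
\[
|P\cap B_1\cap\dots\cap B_k|\ge n\quad\text{for all } B_1\in\B_1,\dots,B_k\in\B_k.
\]

Project the boxes of a family $\F$ to axis $i$. Let $\ell_i(\F)$ be the largest left endpoint and $r_i(\F)$ the smallest right endpoint of the resulting segments. A point $x=(x_1,\dots,x_d)$ \textit{fits $\F$ along axis $i$} if
\[
\ell_i(\F)\le x_i\le r_i(\F),
\]
that is, if $x_i$ lies in all these segments. If $r_i(\F)<\ell_i(\F)$, we say that $\F$ \textit{has a gap along axis $i$}. In either case, put
\[
\Gamma_i(\F)=\{x\in\R^d: r_i(\F)<x_i<\ell_i(\F)\},
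\]
which is empty when there is no gap.

Among $n$-colorful families, any two boxes from different families intersect. Therefore, if $\B_j$ has a gap along axis $i$, then
\begin{equation}\label{eq:gap}
\ell_i(\B_h)\le r_i(\B_j)<\ell_i(\B_j)\le r_i(\B_h)\quad\text{for all } h\ne j.
\end{equation}
In particular, no other family $\B_h$ has a gap along axis $i$, and every point of $\Gamma_i(\B_j)$ fits $\B_h$ along this axis.

The first lemma disposes of one axis at the cost of two families.

\begin{lemma}\label{lem:eliminate}
Let $k\ge3$ and $i\in[d]$, and let $\B_1,\dots,\B_k$ be $n$-colorful on $P$. Then some $k-2$ of these families are $n$-colorful on a set $P'\subseteq P$ whose points fit each of the $k-2$ families along axis~$i$.
\end{lemma}

\begin{proof}
All endpoints refer to axis $i$. Take a box $A$ with the largest left endpoint in $\B_1\cup\dots\cup\B_k$, say $A\in\B_k$. Then take a box $A'$ with the smallest right endpoint in $\B_1\cup\dots\cup\B_{k-1}$, say $A'\in\B_{k-1}$. The set $P'=P\cap A\cap A'$ and the families $\B_1,\dots,\B_{k-2}$ are as required.
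\end{proof}

The second lemma finishes the argument when a single axis is left.

\begin{lemma}\label{lem:line}
Let $\F$ be a family, $Q\subseteq P$, and $i\in[d]$. Suppose that
\begin{itemize}
\item[(a)] every point of $Q$ fits $\F$ along all axes other than $i$;
\item[(b)] $Q\cap\Gamma_i(\F)=\emptyset$;
\item[(c)] every box of $\F$ contains at least $n$ points of $Q$.
\end{itemize}
Then $\tau_n'(\F|_P)\le 2n$.
\end{lemma}

\begin{proof}
Put $L=\{x\in Q:x_i\le r_i(\F)\}$ and $R=Q\setminus L$. By (b), we have $x_i\ge\ell_i(\F)$ for all $x\in R$. Let $L_0$ consist of the $n$ points of $L$ with the largest $i$th coordinates, and let $R_0$ consist of the $n$ points of $R$ with the smallest ones. Ties are broken arbitrarily, and a set with fewer than $n$ points is taken whole. We show that every $B\in\F$ contains at least $n$ points of $L_0\cup R_0$.

Let $[a,b]$ be the projection of $B$ to axis $i$. If $B$ contains a point $x\in L\setminus L_0$, then $|L_0|=n$ and
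\[
a\le x_i\le y_i\le r_i(\F)\le b\quad\text{for all } y\in L_0,
\]
so $L_0\subseteq B$ by (a). Symmetrically, if $B$ contains a point of $R\setminus R_0$, then $|R_0|=n$ and $R_0\subseteq B$. If neither happens, then $B\cap Q\subseteq L_0\cup R_0$, and we are done by (c).
\end{proof}

\subsection{Reduction to Lemma~\ref{lem:three}}\label{sec:reduction}

Apply Lemma~\ref{lem:eliminate} to the axes $3,\dots,d$ in turn, each time keeping only the point set and the families that it provides. (For $d=2$, do nothing.) We are left with $2d-1-2(d-2)=3$ families that are $n$-colorful on a subset of $P$. As the point set only shrinks, its points fit all three families along each of the axes $3,\dots,d$. Hence Theorem~\ref{thm:main} follows from the next lemma, applied to this subset.

\begin{lemma}\label{lem:three}
Let $\B_1,\B_2,\B_3$ be $n$-colorful on $P$, and let every point of $P$ fit all three families along the axes $3,\dots,d$. Then $\tau_n'(\B_j|_P)\le2n$ for some $j\in[3]$.
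\end{lemma}

\subsection{Proof of Lemma~\ref{lem:three}}\label{sec:three}

Suppose first that no family has a gap along axis $1$. Lemma~\ref{lem:eliminate}, applied to axis $2$, gives a family $\B_j$ and a set $P'\subseteq P$ that satisfy the hypotheses of Lemma~\ref{lem:line} with $i=1$, and we are done.

So assume that $\B_1$ has a gap along axis $1$. At most one family has a gap along axis $2$, so we may also assume that $\B_2$ has no gap along axis $2$. Put $\C=\B_2\cup\B_3$ and
\[
Q=\{x\in P:\ell_1(\C)\le x_1\le r_1(\C)\}.
\]
The points of $Q$ fit both $\B_2$ and $\B_3$ along all axes other than $2$. By~\eqref{eq:gap},
\begin{equation}\label{eq:chain}
\ell_1(\C)\le r_1(\B_1)<\ell_1(\B_1)\le r_1(\C).
\end{equation}
Choose boxes $C^-\in\C$, $A^-\in\B_1$, $A^+\in\B_1$, $C^+\in\C$ that attain these four endpoints, in this order, and put
\[
Q^-=P\cap A^-\cap C^-,\qquad Q^+=P\cap A^+\cap C^+.
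\]
The first coordinates of the points of $Q^-$ lie in $[\ell_1(\C),r_1(\B_1)]$, and those of the points of $Q^+$ lie in $[\ell_1(\B_1),r_1(\C)]$. Thus, by~\eqref{eq:chain}, \textit{$Q^-$ and $Q^+$ are disjoint subsets of $Q$.}

\smallskip

\textit{Case 1: $C^-$ or $C^+$ belongs to $\B_3$.} If $C^-\in\B_3$, then every box of $\B_2$ forms a transversal with $A^-$ and $C^-$, and so it contains at least $n$ points of $Q^-\subseteq Q$. The same holds for $C^+$ and $Q^+$. Since $\Gamma_2(\B_2)=\emptyset$, Lemma~\ref{lem:line} applies to $\B_2$ and $Q$ with $i=2$.

\smallskip

\textit{Case 2: $C^-$ and $C^+$ both belong to $\B_2$.} Now every box of $\B_3$ contains at least $n$ points of $Q^-$ and at least $n$ points of $Q^+$, hence at least $2n$ points of $Q$. Put $G=Q\cap\Gamma_2(\B_3)$. By~\eqref{eq:gap}, the points of $G$ fit $\B_2$ along axis $2$ as well, so they lie in every box of $\B_2$.

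If $|G|\ge n$, this gives $\tau_n'(\B_2|_P)\le n$. If $|G|<n$, then every box of $\B_3$ contains more than $n$ points of $Q\setminus G$, and Lemma~\ref{lem:line} applies to $\B_3$ and $Q\setminus G$ with $i=2$.

\smallskip

This proves Lemma~\ref{lem:three}, and with it Theorems~\ref{thm:main} and~\ref{thm:GPR}.\qed

\section{Discussion}\label{sec:discussion}

Together with the example in~\cite{GPR}, Theorem~\ref{thm:main} shows that the optimal bound for $2d-1$ colors is $2n$ in every dimension $d\ge2$. The authors of~\cite{GPR} also suggest studying $k$ colors for $d+1\le k\le 2d-2$. For $k=2d-2$ and $d\ge3$, applying Lemma~\ref{lem:eliminate} to the axes $4,\dots,d$ leaves four families and three axes. This leads to the following question, which we do not address here.

\begin{problem}
Four finite families of boxes in $\R^3$ are $n$-colorful on a finite set $P$. Is $\min_j\tau_n'(\B_j|_P)$ bounded by a function of $n$ alone? If so, what is the smallest such function?
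\end{problem}

\end{document}
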